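\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\kb}{\bar{k}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Arithmetic purity for Fano varieties]{Arithmetic purity for Fano threefolds\\ and Mukai varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14G12, 14J45; Secondary 11G35, 14E05.}
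\keywords{Strong approximation, arithmetic purity, Fano threefolds, Mukai varieties}

\begin{abstract}
Wittenberg asked whether strong approximation survives the removal of a closed subset of codimension at least two. We prove that it does for every Mukai variety of genus at least $7$ over a number field, and in particular for prime Fano threefolds of degree at least $12$. Outside three families, one rational point suffices for all such complements to satisfy strong approximation with no place omitted. We also show that every member of the $88$ rational families of smooth Fano threefolds has this property over a finite extension which does not depend on the removed subset.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth variety over a number field $k$, and let $\Sigma$ be a finite set of places. An open subset of $X$ is \emph{big} if its complement has codimension at least two. Passing to a big open subset changes neither the fundamental group nor the Brauer group, which are the sources of the usual obstructions to strong approximation. This led Wittenberg to ask whether strong approximation off $\Sigma$ passes from $X$ to its big open subsets~\cite[Question 2.11]{Wit18}. We call $X$ \emph{pure off $\Sigma$} if all its big open subsets satisfy strong approximation off $\Sigma$, and \emph{pure} if this holds with $\Sigma=\emptyset$.

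A \emph{Mukai variety} of genus $g$ is a smooth Fano variety $X$ of dimension $n\geq 3$ with
\[
\Pic(X_{\kb})=\zz H,\qquad -K_X=(n-2)H,\qquad H^n=2g-2 .
\]
For $n=3$ these are the prime Fano threefolds. Our main theorem answers Wittenberg's question for all Mukai varieties of genus at least $7$.

\begin{introthm}\label{thm:main}
Let $X$ be a Mukai variety of genus $g\geq 7$ over a number field. If $X$ satisfies strong approximation off $\Sigma$, then so does every big open subset of $X$.
\end{introthm}

For most of these varieties, the hypothesis can be replaced by the existence of a rational point.

\begin{introthm}\label{thm:point}
Let $X$ be a Mukai variety of genus $g\geq 7$ and dimension $n$ over a number field $k$. Assume that $X(k)\neq\emptyset$ and
\[
(g,n)\notin\{(8,3),\ (9,3),\ (9,4)\}.
\]
Then $X$ is pure.
\end{introthm}

In the three excluded cases we do not prove weak approximation. By Theorem~\ref{thm:main}, this is all that is missing.

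Among the $105$ deformation families of smooth Fano threefolds, $88$ have rational general member. We call them the \emph{rational families}.

\begin{introthm}\label{thm:rational}
Let $X$ be a smooth Fano threefold over a number field $k$ such that $X_{\kb}$ belongs to a rational family.
\begin{enumerate}
\item If $X_{\kb}$ has Picard rank one and $X$ is $k$-rational, then $X$ is pure.
\item In all cases, there is a finite extension $k_0/k$ such that $X_{k'}$ is pure for every finite extension $k'/k_0$.
\end{enumerate}
\end{introthm}

Wittenberg's question for arbitrary smooth projective rational varieties is not settled here; see Section~\ref{sec:questions}.

\subsection{Arithmetic purity}
Cao and Xu~\cite{CX18} and Wei~\cite{Wei21} proved that affine space is pure off any one place. Cao, Liang, and Xu treated quasi-split simply connected semisimple groups and related homogeneous spaces~\cite{CLX19}, and Cao and Huang treated further groups by sieve methods~\cite{CH20}. Complete toric varieties were studied by Chen~\cite{Che}. All these varieties have a dense orbit of a linear group. In contrast, a general prime Fano threefold has finite automorphism group.

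A weaker requirement appears in the puncturing problem of Hassett and Tschinkel~\cite{HT01}, which asks for potential density of integral points on big open subsets. McKinnon and Roth solved it for certain rationally connected threefolds~\cite{MR22}. There, one may enlarge the field and invert primes depending on the removed subset. If $X$ is pure, then any model of a big open subset over the ring of integers of $k$ has a Zariski dense set of integral points as soon as it has integral points everywhere locally.

\subsection{Fano varieties over non-closed fields}
Kuznetsov and Prokhorov found criteria for rationality and unirationality of prime Fano threefolds of genus $7,9,10,12$, and of Mukai varieties of higher dimension~\cite{KP23,KP21}. A $k$-rational variety satisfies weak approximation. However, purity does not follow from the existence of a birational map $\pp^n\dashrightarrow X$, because such a map may contract a divisor into the removed subset. Note also that Theorem~\ref{thm:point} does not assume $k$-rationality. For a threefold of genus $10$, rationality requires a conic defined over $k$ in addition to a point~\cite[Theorem 1.1]{KP23}.

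\subsection{The approach}
Fix a closed subset $Z\subset X$ of codimension at least two. We blow up a point or a linear section which is not contained in $Z$. Then we contract to a simpler variety, or we reach a fibration with integral fibers. For threefolds of genus $7,8,10,12$ the required maps are Takeuchi's double projections from a point~\cite{Tak89}. Fibrations are handled by the usual fibration method, as in~\cite{Sko90}. The starting case is $\pp^n$, where we use complete curves that miss $Z$; this device is familiar from work on the puncturing problem~\cite{MR22}.

In genus $9$ the double projection leads to another threefold of genus $9$, and nothing is gained. Instead, we use an involution of a $\pp^2$-bundle over $X$. It attaches to every point of $X$ a rational surface in $X$. This surface cannot lie in $Z$, even after reduction modulo a large prime, and this allows us to restore integrality at all places at once.

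Section~\ref{sec:prelim} contains the arithmetic criteria. Sections~\ref{sec:index} and~\ref{sec:prime} deal with threefolds of Picard rank one. Theorems~\ref{thm:main} and~\ref{thm:point} are proved in Section~\ref{sec:mukai}, and Theorem~\ref{thm:rational} in Section~\ref{sec:rank}.

\section{Preliminaries}\label{sec:prelim}

Varieties are geometrically integral and defined over $k$, unless we say otherwise. The letter $Z$ always denotes a closed subset of codimension at least two. If a projective variety has a $k$-point, then every Galois invariant line bundle on it descends to $k$. We use this without comment.

\subsection{Strong approximation}
Let $U$ be a smooth variety. Choose a model $\mathcal U$ over a ring of $S$-integers. A \emph{box} in $U$ is a product $\Omega=\prod_{v\notin\Sigma}\Omega_v$ of non-empty open subsets $\Omega_v\subset U(k_v)$, with $\Omega_v=\mathcal U(\oo_v)$ for almost all $v$. We say that $U$ satisfies \emph{strong approximation off $\Sigma$} if boxes exist and every box contains a point of $U(k)$. For projective $U$ this is weak approximation off $\Sigma$, which is a birational invariant of smooth projective varieties.

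By the implicit function theorem, every non-empty open subset of $U(k_v)$ is Zariski dense, and smooth morphisms are open on $k_v$-points. The Lang--Weil estimates and Hensel's lemma give the following standard fact.
\begin{itemize}
\item[(LW)] If $W\to B$ is smooth and surjective with geometrically integral fibers, then $\mathcal W(\oo_v)\to\mathcal B(\oo_v)$ is surjective for almost all $v$.
\end{itemize}

\begin{lemma}\label{lem:box}
Let $f\colon W\to U$ be a morphism of smooth varieties, where $W$ satisfies strong approximation off $\Sigma$. Let $\Omega$ be a box in $U$ such that $f(W(k_v))$ meets $\Omega_v$ for all $v\notin\Sigma$. Then $\Omega$ contains a $k$-point.
\end{lemma}

\begin{proof}
The sets $f^{-1}(\Omega_v)$ are open and non-empty. For almost all $v$ they contain $\mathcal W(\oo_v)$, which is non-empty by (LW). Hence their product contains a box in $W$.
\end{proof}

\begin{lemma}\label{lem:Pn}
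The projective space $\pp^n$ is pure.
\end{lemma}

\begin{proof}
For $n=1$ this is weak approximation. In general, let $\Omega$ be a box in $U=\pp^n\setminus Z$. Any point $x\in U(k)$ lies in $\Omega_v$ for all $v$ outside a finite set $S$. The cone over $Z$ with vertex $x$ is a proper closed subset. By weak approximation, there is a $k$-point $y\neq x$ outside this cone which lies in $\Omega_v$ for all $v\in S$. The line through $x$ and $y$ is contained in $U$, and Lemma~\ref{lem:box} applies to it.
\end{proof}

\subsection{Birational maps}
A birational map is a \emph{birational contraction} if its inverse contracts no divisor.

\begin{lemma}\label{lem:bir}
A smooth projective variety $X$ is pure off $\Sigma$ in each of the following cases.
\begin{enumerate}
\item For every $Z\subset X$ there are a smooth variety $X'$, pure off $\Sigma$, and a birational map $X'\dashrightarrow X$ which maps no prime divisor into $Z$.
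\item There is a birational contraction from $X$ to a smooth projective variety which is pure off $\Sigma$.
\item For every $Z\subset X$ there is a smooth closed subvariety $C\not\subset Z$ such that $\Bl_CX$ is pure off $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), let $W\subset X'$ be the locus where the map is defined and takes values in $U=X\setminus Z$. It is a big open subset. Since $W\to U$ is birational, the image of $W(k_v)$ is dense in $U(k_v)$. Now apply Lemma~\ref{lem:box}. Cases (2) and (3) are instances of (1).
\end{proof}

\begin{lemma}\label{lem:surfaces}
Let $X$ be a smooth quadric of positive dimension, a form of $\pp^1\times\pp^1$, or a del Pezzo surface of degree $5$ or $6$. If $X$ has points everywhere locally, then $X$ is pure.
\end{lemma}

\begin{proof}
Quadrics and del Pezzo surfaces of degree at least $5$ satisfy the Hasse principle, and they are $k$-rational when they have a $k$-point; see~\cite{Man86,VA13} for surfaces. This settles conics. In the other cases, choose a general $k$-point $p\notin Z$. By Lemma~\ref{lem:bir}, it is enough to contract $\Bl_pX$ to a pure variety.

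For a quadric, projection from $p$ is a birational morphism from $\Bl_pX$ to a projective space. A form of $\pp^1\times\pp^1$ with a $k$-point is a quadric. In degree $6$, the three conics through $p$ become disjoint $(-1)$-curves, and their contraction is a form of $\pp^1\times\pp^1$. In degree $5$, contracting the five conics through $p$ gives $\pp^2$.
\end{proof}

\subsection{Fibrations}
In this subsection $\Sigma=\emptyset$.

\begin{proposition}\label{prop:fibration}
Let $f\colon Y\to B$ be a flat surjective morphism of smooth varieties with geometrically integral fibers. Assume that
\begin{enumerate}
\item $B$ is pure and $Y$ has points everywhere locally, and
\item for all $k$-points $b$ of a dense open subset $B^\circ\subset B$, the fiber $Y_b$ is pure provided it has points everywhere locally.
\end{enumerate}
Then $Y$ is pure.
\end{proposition}

\begin{proof}
Let $U=Y\setminus Z$, and let $U'\subset U$ be the locus where $f$ is smooth. If $b\in B$ has codimension at most one, then so does the generic point of $Y_b$, by flatness. This point lies outside $Z$, and $f$ is smooth there. Hence $B'=f(U')$ is a big open subset of $B$. After shrinking $B^\circ$, we may assume that for $b\in B^\circ$ the fiber $Y_b$ is smooth and $U'_b$ is big in it.

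Every box in $U$ contains a box $\Omega$ in $U'$. Shrinking one factor, we may assume that this factor lies over $B^\circ$. By (LW) applied to $U'\to B'$, the product $\prod_vf(\Omega_v)$ is a box in $B'$. So it contains a point $b\in B^\circ(k)$. Then $U'_b(k_v)$ meets $\Omega_v$ for every $v$. In particular $Y_b$ is pure, and Lemma~\ref{lem:box} applies to $U'_b\to U'$.
\end{proof}

In particular, products of projective spaces are pure.

\begin{lemma}\label{lem:dPfib}
Let $Y$ be a smooth projective geometrically rational threefold with a $k$-point. Let $Y\to\pp^1$ be a morphism whose general fiber is a form of $\pp^1\times\pp^1$ or a del Pezzo surface of degree $6$. Assume that the generic fiber of $Y_{\kb}\to\pp^1_{\kb}$ has Picard rank at least $\rho(Y_{\kb})-1$. Then $Y$ is pure.
\end{lemma}

\begin{proof}
Work first over $\kb$, and let $n_t$ be the number of components of the fiber over $t$. The kernel of the surjection from $\Pic(Y_{\kb})$ to the Picard group of the generic fiber has rank $1+\sum_t(n_t-1)$. Hence all fibers are irreducible. A del Pezzo fibration over a curve has a section~\cite[IV.6]{Kol96}, so no fiber is multiple. Thus all fibers are geometrically integral. Now apply Proposition~\ref{prop:fibration} and Lemma~\ref{lem:surfaces}.
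\end{proof}

\begin{lemma}\label{lem:sections}
Let $X\subset\pp^N$ be a smooth projective variety of dimension at least $3$ with a $k$-point $p$. Assume that $\Pic(X_{\kb})$ is generated by the hyperplane class and that every smooth hyperplane section through $p$ defined over $k$ is pure. Then $X$ is pure.
\end{lemma}

\begin{proof}
Given $Z$, take a general pencil of hyperplane sections through $p$. By Bertini's theorem, its base locus $C$ is a smooth variety not contained in $Z$. The fibers of $\Bl_CX\to\pp^1$ are hyperplane sections, so they are geometrically integral by the assumption on the Picard group. We conclude by Proposition~\ref{prop:fibration} and Lemma~\ref{lem:bir}(3).
\end{proof}

\subsection{Exchanges}
The next notion replaces fibrations when none is available.

\begin{definition}\label{def:exchange}
Let $X$ be a smooth projective variety. Let $\pi\colon P\to X$ be a fiber product of projectivizations of vector bundles, and let $\iota$ be a birational automorphism of $P$, both defined over $k$. Put $\psi=\pi\circ\iota$. We call $(P,\iota)$ an \emph{exchange} if the following conditions hold.
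\begin{itemize}
\item[(E1)] For every $x\in X(\kb)$, the map $\psi$ is defined at the generic point of the fiber $P_x$, and $\dim\psi(P_x)\geq\dim X-1$.
\item[(E2)] If a prime divisor $D\subset P_{\kb}$ dominates $X_{\kb}$ via $\pi$, then $\dim\psi(D)\geq\dim X-1$.
\end{itemize}
\end{definition}

Condition (E2) holds whenever $\iota$ is an isomorphism in codimension one, since $\pi$ is flat.

\begin{proposition}\label{prop:exchange}
If $X$ admits an exchange and satisfies strong approximation off $\Sigma$, then $X$ is pure off $\Sigma$.
\end{proposition}

\begin{proof}
Let $\Omega$ be a box in $U=X\setminus Z$. Let $P^\circ\subset P$ be the open subset where $\psi$ is defined and takes values in $U$.

By (E1), the smooth morphism $\pi\colon P^\circ\to X$ is surjective, and its fibers are geometrically integral. As $X$ is projective, $\mathcal X(\oo_v)=X(k_v)$ for almost all $v$. Thus (LW) gives a non-empty finite set $S$ of places, disjoint from $\Sigma$, such that
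\begin{equation}\label{eq:local}
\psi\big(P^\circ_y(k_v)\big)\cap\Omega_v\neq\emptyset
\end{equation}
for all $v\notin S\cup\Sigma$ and \emph{all} $y\in X(k_v)$.

By (E2), no divisorial component of $P\setminus P^\circ$ dominates $X$. So there is a dense open subset $X^\circ\subset X$ such that $P^\circ_y$ is big in $P_y$ for $y\in X^\circ$. For $v\in S$, consider the open set
\[
N_v=\{z\in P^\circ(k_v)\mid \pi(z)\in X^\circ,\ \psi(z)\in\Omega_v\}.
\]
It is non-empty because $\pi^{-1}(\Omega_v)$ is Zariski dense in $P$ and $\iota$ is birational. The set $\pi(N_v)$ is open in $X(k_v)$. By assumption, some $y\in X(k)$ lies in $\pi(N_v)$ for all $v\in S$.

For this $y$, condition~\eqref{eq:local} holds at every place outside $\Sigma$. Moreover, $P^\circ_y$ is a big open subset of a product of projective spaces, so it satisfies strong approximation. Apply Lemma~\ref{lem:box} to $\psi\colon P_y^\circ\to U$.
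\end{proof}

\section{Fano threefolds of higher index}\label{sec:index}

The varieties of this section are the targets of the contractions used later. We write $V_d$ for a smooth Fano threefold of geometric Picard rank one with $-K=2H$ and $H^3=d$.

\begin{lemma}\label{lem:lines}
Let $X\subset\pp^N$ be a smooth threefold over $\kb$ of degree at least $3$. Assume that $X$ is an intersection of quadrics and that the hyperplane class generates $\Pic(X)$. Then $X$ contains no surface of degree at most $2$, and only finitely many lines of $X$ pass through any point.
\end{lemma}

\begin{proof}
The degree of a surface in $X$ is a multiple of $\deg X$. The lines through a point lie in the embedded tangent space $\pp^3$ at this point. Infinitely many such lines would sweep out a surface contained in a quadric of this $\pp^3$.
\end{proof}

\begin{lemma}\label{lem:index}
Let $X$ be a form of $\pp^3$, of a smooth quadric threefold, of $V_5$, or of $V_4$. If $X(k)\neq\emptyset$, then $X$ is pure.
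\end{lemma}

\begin{proof}
The first two cases are covered by Lemmas~\ref{lem:Pn} and~\ref{lem:surfaces}. The smooth hyperplane sections of $V_5$ are del Pezzo surfaces of degree $5$, so Lemma~\ref{lem:sections} applies to $V_5$.

Let $X=V_4\subset\pp^5$ and $p\in X(k)$. In coordinates with $p=[1:0:\dots:0]$, the equations of $X$ are $x_0\ell_i+q_i=0$ for $i=1,2$. Here $\ell_i$ and $q_i$ are linear and quadratic forms in $x_1,\dots,x_5$. Put
\[
M=\begin{pmatrix}\ell_1&q_1\\ \ell_2&q_2\end{pmatrix},
\qquad
Y=\{(\lambda,x)\in\pp^1\times\pp^4\mid \lambda M(x)=0\}.
\]
Both $Y$ and $\Bl_pX$ map to the cubic $\{\det M=0\}$. They parametrize the left and the right kernels of $M$, so both maps are isomorphisms where $M\neq0$. The zeros of $M$ correspond to lines through $p$. They are finite in number by Lemma~\ref{lem:lines}, and the fibers over them are curves. Hence $Y$ and $\Bl_pX$ are isomorphic in codimension one.

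The fiber of $Y\to\pp^1$ over $\lambda$ is the variety of lines through $p$ in the corresponding quadric of the pencil. Since $X$ is smooth, this quadric has rank at least $5$ and is smooth at $p$. So the fiber is a quadric surface of rank at least $3$. By Proposition~\ref{prop:fibration} and Lemma~\ref{lem:surfaces}, the smooth locus of the morphism $Y\to\pp^1$ is pure. By Lemma~\ref{lem:bir}(1), so is $\Bl_pX$. In particular $X(k)$ is Zariski dense. We may therefore choose $p\notin Z$ and apply Lemma~\ref{lem:bir}(3).
\end{proof}

Weak approximation for $V_4$ with a rational point is due to Colliot-Th\'el\`ene and Skorobogatov~\cite{CS92}.

\begin{lemma}\label{lem:cubic}
A smooth cubic threefold $X$ with a $k$-point admits an exchange.
\end{lemma}

\begin{proof}
For distinct points $x,p\in X$ which do not span a line of $X$, let $x\circ p$ be the third point of $X$ on the line through them. This operation is symmetric, and it is regular at such pairs. For every $p$, the map $\sigma_p(x)=x\circ p$ is a birational involution. If it is defined at $x$ by this rule and $x\circ p\neq p$, then it is a local isomorphism at $x$. Only finitely many lines pass through a general point $p$. For such $p$, every divisor contracted by $\sigma_p$ is therefore contracted to $p$.

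A smooth cubic hypersurface of dimension at least two with a $k$-point is $k$-unirational~\cite{Kol02}. Choose a dominant map $\theta\colon\pp^3\dashrightarrow X$, and set
\[
P=X\times\pp^3,\qquad \iota(x,t)=(x\circ\theta(t),\,t).
\]
For fixed $x$, the map $\psi$ is regular at $(x,t)$ for general $t$, and $\psi(x,t)=\sigma_x(\theta(t))$ is dominant in $t$. This proves (E1).

Let $D\subset P_{\kb}$ be a prime divisor. If $D$ dominates $\pp^3$, then for general $t$ the closure of $\psi(D)$ contains a divisor of $X$ or the point $\theta(t)$. Either way it has dimension at least two. Otherwise $D=X\times D_0$ for a divisor $D_0\subset\pp^3$. The map $\theta$ is defined at a general point $t\in D_0$, and $\sigma_{\theta(t)}$ is dominant. This proves (E2).
\end{proof}

\section{Prime Fano threefolds}\label{sec:prime}

A prime Fano threefold of genus at least $7$ has genus $7,8,9,10$, or $12$. It is anticanonically embedded as an intersection of quadrics~\cite[Chapter 4]{IP99}.

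\subsection{Double projection from a point}

\begin{theorem}[{\cite{Tak89}, \cite[\S4.5]{IP99}}]\label{thm:takeuchi}
Let $X$ be a prime Fano threefold of genus $g\in\{7,8,10,12\}$ over $\kb$, and let $p\in X$ be a general point. There is a flop $\Bl_pX\dashrightarrow X^+$ to a smooth projective threefold with an extremal contraction $X^+\to Y$ of the following kind:
\begin{itemize}
\item for $g=7$, the blow-up of a curve in $Y=V_5$;
\item for $g=8$, the blow-up of a curve in a smooth cubic threefold $Y$;
\item for $g=10$, a del Pezzo fibration of degree $6$ over $Y=\pp^1$;
\item for $g=12$, the blow-up of a curve in $Y=\pp^3$.
\end{itemize}
\end{theorem}

Suppose that $X$ and $p$ are defined over $k$. Every line bundle on $\Bl_pX_{\kb}$ is then defined over $k$, and $X^+$ and $Y$ are the Proj of section rings of such line bundles. So the whole diagram is defined over $k$. Both $X^+$ and $Y$ have $k$-points, by the Lang--Nishimura lemma.

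\begin{lemma}\label{lem:7-10-12}
A prime Fano threefold $X$ of genus $7$, $10$, or $12$ with a $k$-point is pure.
\end{lemma}

\begin{proof}
Such a threefold is $k$-unirational~\cite[Theorem 1.1]{KP23}. So we can apply Theorem~\ref{thm:takeuchi} with a $k$-point $p\notin Z$. For $g=7$ and $g=12$, the variety $Y$ is pure by Lemma~\ref{lem:index}. For $g=10$, the variety $X^+$ has geometric Picard rank two and is pure by Lemma~\ref{lem:dPfib}. In each case $\Bl_pX$ is pure by Lemma~\ref{lem:bir}(2), and we conclude by Lemma~\ref{lem:bir}(3).
\end{proof}

\begin{lemma}\label{lem:8}
A prime Fano threefold $X$ of genus $8$ which satisfies strong approximation off $\Sigma$ is pure off $\Sigma$.
\end{lemma}

\begin{proof}
The set $X(k)$ is Zariski dense, so we can again choose a general $k$-point $p\notin Z$. The cubic $Y$ is birational to $X$, hence it satisfies strong approximation off $\Sigma$. By Lemma~\ref{lem:cubic} and Proposition~\ref{prop:exchange}, it is pure off $\Sigma$. Now use Lemma~\ref{lem:bir}(2) and (3).
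\end{proof}

\subsection{Genus nine}
We use the following part of Mukai's classification.

\begin{theorem}[{\cite{Muk89,BKM24,BKM25}}]\label{thm:mukai}
Let $X$ be a Mukai variety over $\kb$, and let $V$ be a vector space of dimension $6$. If $g=8$, then $X$ is a transverse linear section of $\Gr(2,V)\subset\pp^{14}$. If $g=9$, then $X$ is a transverse linear section of the Lagrangian Grassmannian $\LG(3,V)\subset\pp^{13}$. The restriction $\mathcal L$ of the tautological subbundle is stable, satisfies $H^0(X,\mathcal L^\vee)=V^\vee$, and is determined by $X$ up to isomorphism.
\end{theorem}

Let $X=\LG(3,V)\cap\pp^{10}$ be a prime Fano threefold of genus $9$ over $\kb$. Write $L_x\subset V$ for the Lagrangian subspace corresponding to $x$. For $u\in\pp(V)$, the Lagrangian subspaces containing $u$ form a smooth quadric threefold $Q_u=\LG(2,u^\perp/u)$, which spans a $\pp^4$. These quadrics are a standard tool in the study of $X$; see~\cite{Ili03}. Consider
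\[
P=\pp(\mathcal L)=\{(x,u)\mid u\in \pp(L_x)\},\qquad q\colon P\to\pp(V).
\]
The fiber $F_u=Q_u\cap\pp^{10}$ of $q$ is cut out by one quadratic equation in a linear space of dimension at least one. By Lemma~\ref{lem:lines}, it is a scheme of length two, a line, or a plane conic. As $\dim P=5$, the morphism $q$ is generically finite of degree two.

Let $\iota$ be the covering involution, and let $\Exc(q)$ be the union of the fibers of positive dimension. Outside $\Exc(q)$ the morphism $q$ is finite. Hence $\iota$ is regular there, and it interchanges the two points of each fiber.

\begin{lemma}\label{lem:nine-geometry}
The set $\Exc(q)$ has codimension at least two in $P$. For every $x\in X$, the plane $P_x$ is not contained in $\Exc(q)$, and $\psi(P_x)$ is a surface.
\end{lemma}

\begin{proof}
The lines on $X$ form a family of dimension one, and the conics form a family of dimension two~\cite[\S2]{KPS18}. An irreducible curve $C\subset X$ lies in $F_u$ exactly when $u\in\pp(\bigcap_{y\in C}L_y)$. If this intersection has dimension two, then $C$ is a line. So a line lies in a one-dimensional family of fibers, and a smooth conic in at most one. Hence $\dim q(\Exc(q))\leq2$ and $\dim\Exc(q)\leq3$.

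Fix $x\in X$. Let $\Lambda$ be the union of $\{x\}$ and the finitely many lines of $X$ through $x$. If $\dim(L_x\cap L_y)=2$, then the line through $x$ and $y$ lies in $\LG(3,V)$, and hence in $X$. Therefore,
\begin{equation}\label{eq:unique}
\text{a point of $X\setminus\Lambda$ lies in $F_u$ for at most one $u\in\pp(L_x)$.}
\end{equation}
We proceed in three steps.

\medskip\noindent\textit{Step 1: the fiber $F_u$ is finite for general $u\in\pp(L_x)$.}

Suppose not. For general $u\in\pp(L_x)$, the curve $F_u$ contains no line of $\Lambda$. By~\eqref{eq:unique}, these curves sweep out $X$. So $X$ is contained in the hyperplane section
\[
H_x=\{L\in\LG(3,V)\mid L\cap L_x\neq0\}.
\]
In the chart of symmetric $3\times3$ matrices centered at $x$, the equation of $H_x$ is the determinant. Thus $H_x$ is singular at $x$. Since $X$ spans $\pp^{10}$, the equation of $H_x$ is a non-zero linear combination of the three linear equations of $X$. This contradicts transversality at $x$.

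\medskip\noindent\textit{Step 2: the fiber $F_u$ is reduced for general $u\in\pp(L_x)$.}

The tangent space of $\LG(3,V)$ at $x$ is $\Sym^2L_x^\vee$. Its subspace $T_xQ_u$ consists of the quadratic forms with $u$ in the kernel. The subspace $T_xX$ is a net of conics on $\pp(L_x)$.

If the claim fails, then $F_u$ is a double point at $x$ for general $u$. So a general point of $\pp(L_x)$ is a singular point of some member of the net. The Jacobian determinant of the net then vanishes identically, and the net maps $\pp(L_x)$ onto a plane curve which is not a line. Hence the net is composed with a pencil, and its general member contains at least two members of the pencil. This must be the pencil of lines through a point $u_0$, which gives
\[
T_xX=\Sym^2(L_x/u_0)^\vee=T_xQ_{u_0}.
\]
It follows that $\pp^{10}$ contains the embedded tangent space of $Q_{u_0}$ at $x$. So $X$ contains a quadric cone, contrary to Lemma~\ref{lem:lines}.

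\medskip\noindent\textit{Step 3: the image $\psi(P_x)$ is a surface.}

For general $u\in\pp(L_x)$ we have $F_u=\{x,y\}$, with $y=\psi(x,u)\neq x$. If the line through $x$ and $y$ were contained in $X$, it would be contained in $F_u$. Thus $y\notin\Lambda$, and $y$ determines $u$ by~\eqref{eq:unique}.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $X$ be a Mukai variety of genus $9$ with a $k$-point. Then $\mathcal L$ is defined over $k$.
\end{lemma}

\begin{proof}
We first show that the space $W\subset\Lambda^2V^\vee$ of forms vanishing on all $L_x$ has dimension one. We may work over $\kb$ and pass to a smooth threefold section. If $\dim W\geq2$, then $W$ contains a non-zero degenerate form. Let $K$ be its kernel. If $\dim K=2$, then each $L_x$ meets $K$ non-trivially. So $q^{-1}(\pp(K))$ has dimension at least $3$, although the fibers of $q$ have dimension at most one. If $\dim K=4$, then $\dim(L_x\cap K)\geq2$ for all $x$. So $q^{-1}(\pp(K))$ has dimension at least $4$, and $\Exc(q)$ contains a divisor. This contradicts Lemma~\ref{lem:nine-geometry}.

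By Theorem~\ref{thm:mukai}, the bundle $\mathcal L$ is simple and isomorphic to its Galois conjugates. A choice of such isomorphisms defines a scalar $2$-cocycle, whose class $\beta\in\mathrm{Br}(k)$ is the obstruction to descent. The induced maps on the determinant of the fiber at a $k$-point show that $3\beta=0$. The induced maps on the line $W\subset\Lambda^2H^0(\mathcal L^\vee)$ show that $2\beta=0$. Hence $\beta=0$.
\end{proof}

\begin{lemma}\label{lem:9}
A prime Fano threefold of genus $9$ with a $k$-point admits an exchange.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:descent}, the bundle $P$, the morphism $q$, and the involution $\iota$ are defined over $k$. Lemma~\ref{lem:nine-geometry} gives (E1). It also shows that $\iota$ is an isomorphism in codimension one, which gives (E2).
\end{proof}

\section{Mukai varieties of higher dimension}\label{sec:mukai}

Three more cases have to be treated before we can argue by induction on the dimension. The first one uses the tangent projection, which is also the rationality construction of~\cite{KP21}.

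\begin{lemma}\label{lem:8-4}
A Mukai fourfold $X$ of genus $8$ with a $k$-point is pure.
\end{lemma}

\begin{proof}
Such a fourfold is $k$-rational~\cite{KP21}, so we may choose a general $k$-point $p\notin Z$. Lines on $X$ have anticanonical degree two, and a general member of a covering family avoids $Z$~\cite[II.3.7]{Kol96}. Hence the lines through $p$ are finite in number and disjoint from $Z$. Let $\Lambda$ be the union of $\{p\}$ and these lines. It is the intersection of $X$ with its embedded tangent space at $p$. Projection from this tangent space is a morphism $\tau\colon X\setminus\Lambda\to\pp^5$, defined over $k$.

We claim that $\tau$ is birational onto a smooth quadric. Over $\kb$, let $A\subset V$ be the two-dimensional subspace corresponding to $p$, and write $V=A\oplus V'$. Then $\tau$ is induced by the projection $V\to V'$, and it takes values in the quadric $\Gr(2,V')$. A subspace lying over $B=\langle a,b\rangle\subset V'$ is the graph of a linear map $\varphi\colon B\to A$. Its Pl\"ucker vector is
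\[
a\wedge b+(\varphi a\wedge b+a\wedge\varphi b)+\varphi a\wedge\varphi b .
\]
The four linear equations of $X$ vanish on $\Lambda^2A$. So they give four affine linear equations in the four entries of $\varphi$. The linear part of this system has kernel $T\cap(A\otimes B)$, where $T\subset A\otimes V'$ is the four-dimensional tangent space of $X$ at $p$.

The tensors of rank two in $T$ lie in $A\otimes B$ for a family of $B$ of dimension at most three. The tensors of rank one in $T$ correspond, up to scalars, to the finitely many lines through $p$. Each of them lies in $A\otimes B$ for a two-dimensional family of $B$. Thus for general $B$ the system has a unique solution, which proves the claim.

The image quadric $Q$ has a $k$-point, so it is pure. Since $\tau$ is regular outside $\Lambda$, every divisor contracted by $\tau^{-1}\colon Q\dashrightarrow X$ is mapped into $\Lambda$. As $\Lambda\cap Z=\emptyset$, Lemma~\ref{lem:bir}(1) applies.
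\end{proof}

\begin{lemma}\label{lem:9-4}
A Mukai fourfold $X$ of genus $9$ with a $k$-point admits an exchange.
\end{lemma}

\begin{proof}
Let $\Pi\simeq\pp^{11}$ be the space of hyperplane sections $X_h$ of $X$, and put
\[
P=\{(x,u,h)\mid u\in \pp(L_x),\ x\in X_h\},\qquad q\colon P\to\pp(V)\times\Pi .
\]
By Lemma~\ref{lem:descent}, the variety $P$ is a fiber product of two projective bundles over $X$, defined over $k$. It has dimension $16$. As before, the fibers of $q$ are non-empty and the finite ones have length two. So $q$ has degree two. Let $\iota$ be its covering involution, which is regular outside $\Exc(q)$.

Every $X_h$ is irreducible. Hence the fiber of $P\to\Pi$ over $h$ is an irreducible fivefold. It surjects onto $\pp(V)$, so it is not contained in $\Exc(q)$. For smooth $X_h$, it meets $\Exc(q)$ in codimension at least two by Lemma~\ref{lem:nine-geometry}. Therefore $\Exc(q)$ has codimension at least two in $P$, and (E2) holds.

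Fix $x\in X(\kb)$. A general section $X_h$ through $x$ is smooth. By Lemma~\ref{lem:nine-geometry}, the map $\psi$ is defined at the generic point of $P_x$, and the closure of $\psi(P_x)$ contains a surface in $X_h$. No fixed surface lies in a general hyperplane through $x$. Thus $\dim\psi(P_x)\geq3$, which is (E1).
\end{proof}

\begin{lemma}\label{lem:9-5}
A Mukai fivefold $X$ of genus $9$ with a $k$-point is pure.
\end{lemma}

\begin{proof}
Consider $\pi\colon\pp(\mathcal L)\to X$ and $q\colon\pp(\mathcal L)\to\pp(V)=\pp^5$, which are defined over $k$ by Lemma~\ref{lem:descent}. The fiber of $q$ over $u$ is either $Q_u$ or a hyperplane section of $Q_u$. In the latter case it is a quadric surface of rank at least $3$. Since $\pp(\mathcal L)$ is irreducible of dimension $7$, the latter case occurs over a big open subset $B\subset\pp^5$.

The morphism $q^{-1}(B)\to B$ is equidimensional between smooth varieties, hence flat. By Proposition~\ref{prop:fibration}, the variety $q^{-1}(B)$ is pure. By Lemma~\ref{lem:bir}(1), so is $\pp(\mathcal L)$. For a big open subset $U\subset X$, the subset $\pi^{-1}(U)$ is big, and its local points surject onto those of $U$. We conclude by Lemma~\ref{lem:box}.
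\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
The cases
\[
(g,n)=(7,3),\ (10,3),\ (12,3),\ (8,4),\ (9,5)
\]
are Lemmas~\ref{lem:7-10-12}, \ref{lem:8-4}, and~\ref{lem:9-5}. The class $H$ is very ample for $g\geq7$~\cite{Muk89}. By the Lefschetz theorem, a smooth hyperplane section of a Mukai variety of dimension at least $4$ is a Mukai variety of the same genus. The remaining cases now follow from Lemma~\ref{lem:sections} by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis gives $X(k)\neq\emptyset$. A pure variety is pure off every $\Sigma$, so only the three cases excluded from Theorem~\ref{thm:point} remain. The case $(8,3)$ is Lemma~\ref{lem:8}. The cases $(9,3)$ and $(9,4)$ follow from Proposition~\ref{prop:exchange} together with Lemmas~\ref{lem:9} and~\ref{lem:9-4}.
\end{proof}

\section{Fano threefolds of higher Picard rank}\label{sec:rank}

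We use the numbering of Mori and Mukai. The following statement is read off from their classification~\cite{MM81}; see also~\cite[\S6]{LMV24}, where the blow-downs are listed for the rational families.

\begin{proposition}\label{prop:MM}
Let $X$ be a smooth Fano threefold over $\kb$ in a rational family, with $\rho(X)>1$. Then there is a birational morphism from $X$ to a smooth Fano threefold of one of the following types:
\begin{enumerate}
\item $\pp^3$, a quadric, $V_4$, or $V_5$;
\item a $\pp^1$-bundle over $\pp^2$ or $\pp^1\times\pp^1$;
\item a member of the family $2.18$ or $3.2$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
The rational families of Picard rank one are those of Lemma~\ref{lem:index} and the prime Fano threefolds of genus $7,9,10,12$. A $k$-rational variety satisfies weak approximation. So (1) follows from Lemma~\ref{lem:index} and Theorem~\ref{thm:main}. Every member of these families is rational over $\kb$~\cite{IP99}, hence over a finite extension of $k$. This proves (2) in Picard rank one.

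For higher Picard rank, let $X_{\kb}\to Y$ be as in Proposition~\ref{prop:MM}. Choose $k_0$ so that this morphism and the fibrations below are defined over $k_0$, with split bases, and so that $Y(k_0)\neq\emptyset$. These conditions persist over any finite extension $k'$. By Lemma~\ref{lem:bir}(2), it suffices to show that $Y_{k'}$ is pure.

In case (1) this is Lemma~\ref{lem:index}. In case (2) it follows from Proposition~\ref{prop:fibration}. A member of the family $2.18$ is a double cover of $\pp^1\times\pp^2$ branched in bidegree $(2,2)$. It has Picard rank two and is fibered in quadric surfaces over $\pp^1$, so Lemma~\ref{lem:dPfib} applies.

A member of the family $3.2$ has Picard rank three and is a conic bundle over $\pp^1\times\pp^1$. One of the two resulting morphisms to $\pp^1$ is a del Pezzo fibration of degree $6$; see the proof of~\cite[Lemma 5.4]{LMV24}. Its generic fiber is a conic bundle over a line, so it has Picard rank at least two. Hence Lemma~\ref{lem:dPfib} applies again.
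\end{proof}

\section{Examples and questions}\label{sec:questions}

By a theorem of Minchev, a smooth variety which satisfies strong approximation off a finite set of places is geometrically simply connected~\cite{Min89}. This shows that the assumptions on codimension and smoothness are needed in Theorem~\ref{thm:rational}.

\begin{example}
The complement of the coordinate planes in $\pp^3$ is a torus. It fails strong approximation off every finite set of places, over every number field.
\end{example}

\begin{example}
Let $\mu_5$ act on $\pp^3$ with weights $(1,2,3,4)$. The quotient is a $k$-rational toric Fano threefold of Picard rank one with four singular points. Its smooth locus is a big open subset with a geometrically connected \'etale cover of degree $5$. So it fails strong approximation off every finite set of places.
\end{example}

The following questions are not answered by our arguments. By Theorem~\ref{thm:main}, a positive answer to the first one would remove the exceptions from Theorem~\ref{thm:point}.

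\begin{question}
Does a Mukai variety with a rational point satisfy weak approximation when $(g,n)$ is $(8,3)$, $(9,3)$, or $(9,4)$?
\end{question}

In Theorem~\ref{thm:rational}(2) we extend the field because the Galois group may permute the extremal contractions of $X_{\kb}$.

\begin{question}
Is every $k$-rational smooth Fano threefold pure over $k$ itself? Is every smooth projective $k$-rational variety pure?
\end{question}

\section{Table of Mukai varieties}

For each genus and dimension, the table gives the condition under which we prove purity and the statement which provides the geometry.

\begin{center}
\begin{tabular}{|c|c|l|l|}
\hline
$g$ & $n$ & Condition & Reference\\
\hline
$7$ & $3$ & a rational point & Lemma~\ref{lem:7-10-12}\\
$7$ & $4,\dots,10$ & a rational point & Lemma~\ref{lem:sections}\\
\hline
$8$ & $3$ & weak approximation & Lemma~\ref{lem:8}\\
$8$ & $4$ & a rational point & Lemma~\ref{lem:8-4}\\
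$8$ & $5,\dots,8$ & a rational point & Lemma~\ref{lem:sections}\\
\hline
$9$ & $3$ & weak approximation & Lemma~\ref{lem:9}\\
$9$ & $4$ & weak approximation & Lemma~\ref{lem:9-4}\\
$9$ & $5$ & a rational point & Lemma~\ref{lem:9-5}\\
$9$ & $6$ & a rational point & Lemma~\ref{lem:sections}\\
\hline
$10$ & $3$ & a rational point & Lemma~\ref{lem:7-10-12}\\
$10$ & $4,5$ & a rational point & Lemma~\ref{lem:sections}\\
\hline
$12$ & $3$ & a rational point & Lemma~\ref{lem:7-10-12}\\
\hline
\end{tabular}
\end{center}

\end{document}
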